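\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\N}{N_{\sF}^*}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\len}{length}

\title[Foliations by curves with locally free conormal sheaf]
{Sharp bounds and classification in low degree for foliations by curves on $\P^3$ with locally free conormal sheaf}
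\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A foliation by curves on $\P^3$ has locally free conormal sheaf exactly when its singular scheme is a curve without isolated or embedded points. We prove that, for foliations of degree $d$, the least degree of this curve is $d+1$ if $d=1,3,4$, and $d+3$ otherwise, except that the value $d+2$ is not ruled out for $d=5,7,13$. In degree 3 we show, with no reducedness hypothesis, that the conormal sheaf is split or a twisted instanton bundle, and we find all eleven irreducible components of the moduli spaces. In degree 4 we determine all possible Chern classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A foliation by curves $\sF$ of degree $d$ on the complex projective space $\P^3$ is given by an exact sequence
\begin{equation}\label{conormal}
0\longrightarrow \N\longrightarrow \Omega^1_{\P^3}\longrightarrow \I_Z(d-1)\longrightarrow 0,
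\end{equation}
where $Z=\sing(\sF)$ has dimension at most 1. By a \emph{curve} we mean a subscheme of pure dimension 1 without embedded points. The foliation is of \emph{local complete intersection type} (lci) if $Z$ is a curve or, equivalently, if the conormal sheaf $\N$ is locally free.

These foliations were studied by Corr\^ea, Jardim and Marchesi \cite{CJM}, who posed two problems. The \emph{topological classification} asks which values of $c_2(\N)$ occur in a given degree. The \emph{full classification} asks for the irreducible components of the moduli spaces. They proved that
$$d+2\le c_2(\N)\le d^2+2d+1,$$
and solved both problems for $d\le2$, where $\N=\O(-2)\oplus\O(-d-1)$; see also \cite{GJM} for $d=1$. For $d=3$ they obtained the topological classification, and showed that $\N(3)$ is split or an instanton bundle if $Z$ is reduced. Their examples build on \cite{ACM,Mu}.

Our first result improves both of these bounds.

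\begin{mthm}\label{m1}
Let $\sF$ be an lci foliation by curves of degree $d\ge1$ on $\P^3$. Then $\sing(\sF)$ lies on no surface of degree $d$, and $c_2(\N)\ge 2d+2$, with equality if and only if $\N=\O(-2)\oplus\O(-d-1)$. The largest value of $c_2(\N)$ in degree $d$ is
\begin{enumerate}
\item $d^2+d+2$, if $d\in\{1,3,4\}$;
\item $d^2+d$, if $d\notin\{1,3,4,5,7,13\}$;
\item either $d^2+d$ or $d^2+d+1$, if $d\in\{5,7,13\}$.
\end{enumerate}
\end{mthm}

We have not been able to decide between the two values in (3).

Next we give the full classification in degree 3. An \emph{instanton bundle of charge $n$} is a stable rank 2 bundle $E$ with $c_1(E)=0$, $c_2(E)=n$ and $H^1(E(-2))=0$. It is \emph{'t Hooft} if $H^0(E(1))\ne0$. Let $\DD_n$ be the moduli space of lci foliations of degree 3 with $c_2(\N(3))=n$, see \cite[Section 3]{CJM}, taken with its reduced structure.

\begin{mthm}\label{m2}
Let $\sF$ be an lci foliation by curves of degree $3$ on $\P^3$. Then $E=\N(3)$ is split or an instanton bundle of charge $n\le5$. One has $h^0(E(1))\le1$ if $n=3$, and $h^0(E(1))=0$ if $n=4,5$. The spaces $\DD_n$ have eleven irreducible components in all, listed in Table \ref{table}.
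\end{mthm}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|l|}
\hline
$n$ & $(\deg Z,p_a(Z))$ & dimension & general member\\
\hline\hline
$-1$ & $(10,11)$ & 39 & $E=\O(1)\oplus\O(-1)$\\ \hline
0 & $(9,8)$ & 36 & $E=\O^{\oplus2}$\\ \hline
1 & $(8,5)$ & 33 & $E$ a general instanton bundle\\ \hline
2 & $(7,2)$ & 30 & $E$ a general instanton bundle\\ \hline
3 & $(6,-1)$ & 27 & $E$ a general instanton bundle\\
 & & 27 & $E$ has exactly one jumping line of order 3\\
 & & 27 & $E$ is 't Hooft\\ \hline
4 & $(5,-4)$ & 24 & $Z$: five skew lines\\
 & & 25 & $Z$: a conic, a line and a double line of genus $-2$, disjoint\\
 & & 26 & $Z$: two double lines of genus $-3$ joined by a line\\ \hline
5 & $(4,-7)$ & 27 & $Z$: two disjoint double lines of genus $-3$\\ \hline
\end{tabular}
\medskip
\caption{The irreducible components of the spaces $\DD_n$.}\label{table}
\end{table}

Finally, we obtain the topological classification in degree 4.

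\begin{mthm}\label{m3}
Let $\sF$ be an lci foliation by curves of degree $4$ on $\P^3$, and put $E=\N(3)$ and $n=c_2(E)$. Then $\sing(\sF)$ has degree $15-n$ and genus $26-9n/2$, and one of the following holds:
\begin{enumerate}
\item $\N=\O(-2)\oplus\O(-5)$ and $n=-2$;
\item $\N=\O(-3)\oplus\O(-4)$ and $n=0$;
\item $E$ is stable, $c_1(E)=-1$, $H^1(E(-2))=0$ and $n\in\{2,4,6,8,10\}$.
\end{enumerate}
Conversely, all seven values of $n$ occur.
\end{mthm}

The main tool is the polar curve of a foliation. Polarity was used by Campillo and Olivares \cite{CO} to study the finite singular schemes of plane foliations. Curves of degree $e$ lying on no surface of degree $e-1$, such as those in Main Theorem \ref{m1}(1), are studied for their own sake in \cite{BLS,S}. Instanton bundles with jumping lines of maximal order are studied in \cite{GS,R}.

\section{Foliations by curves and their polar curves}

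We write $\O$, $T$, $\Omega$ for the structure, tangent and cotangent sheaves of $\P^3$. A foliation of degree $d$ is given by $v\in H^0(T(d-1))$, represented by a vector field $\sum A_a\partial_a$ of degree $d$, where $a$ runs over the homogeneous coordinates. The scheme $Z$ is defined by the minors $p_{ab}=aA_b-bA_a$. Let $C$ be the largest curve in $Z$, and $e=\deg C$. By \cite[Theorem 4.1]{CJM}, we have $c_1(\N)=-d-3$ and
\begin{equation}\label{chern}
c_2(\N)=d^2+2d+3-e,\qquad \len(\I_C/\I_Z)=d^3+d^2+d+1-3(d-1)e-2\chi(\O_C).
\end{equation}
For $P\in\P^3$, let $\partial_P$ be a section of $T(-1)$ whose zero scheme is the reduced point $P$.

\begin{Theorem}\label{nosurface}
For every foliation by curves of degree $d$ on $\P^3$ one has $H^0(\I_Z(d))=H^1(\N(1))=0$.
\end{Theorem}

\begin{proof}
The two groups are isomorphic by \eqref{conormal}. Let $P\notin Z$. Near $P$, complete $v$ to a frame; the components of $\partial_P$ in this frame are local coordinates. So $\partial_P\wedge v=0$ defines a smooth curve near $P$, on which $\partial_P$ has a simple zero. Let $\nu:B\to\P^3$ be the normalization of its closure, and $b=\deg\nu^*\O(1)$.

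The line subbundle $M\subset\nu^*T(-1)$ spanned by $\partial_P$ has degree 1, and $\nu^*v$ is a nonzero section of $M(d)$. Hence $\nu^{-1}(Z)$ is a divisor of degree $db+1$. A form of degree $d$ vanishing on $Z$ must therefore vanish on $B$, and in particular at $P$. Since $P$ is arbitrary, the form is zero.
\end{proof}

From now on $\sF$ is lci, so $Z=C$. Put $F=\N(d+2)$. Dualizing \eqref{conormal} gives
\begin{equation}\label{sigma}
0\to\O(-d)\xrightarrow{v}T(-1)\xrightarrow{\sigma}F\to\omega_C(4-d)\to0,
\end{equation}
and the $2\times2$ minors of $\sigma$ generate $\I_C$. We have $c_1(F)=d+1$, and we set
$$c:=c_2(F)=c_2(\N)-d-2=d^2+d+1-e.$$

\begin{Cor}\label{sub}
One has $e\ge d+1$. If a curve $B\subset C$ lies on a surface of degree $s$, then $\deg B-s\le e-d-1$.
\end{Cor}

\begin{proof}
A pure 1-dimensional sheaf of multiplicity $m$ is killed by a form of degree $m$, namely a product of cones over the components of its support. Apply this to $\O_C$ and to $\I_B/\I_C$, and use Theorem \ref{nosurface}.
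\end{proof}

\begin{Lemma}\label{lower}
One has $c\ge d$, with equality if and only if $F=\O(1)\oplus\O(d)$.
\end{Lemma}

\begin{proof}
By \cite{CJM} we may assume $d\ge2$. If $F$ is semistable, then $4c\ge(d+1)^2>4d$. Otherwise there is an exact sequence $0\to\O(d+1-s)\to F\to\I_B(s)\to0$, with $2s<d+1$ and $B$ a curve or empty. The map $T(-1)\to\O(s)$ induced by $\sigma$ is nonzero, so $s\ge1$. Now use $c=s(d+1-s)+\deg B$.
\end{proof}

\begin{Lemma}\label{polar}
Assume that $\sigma$ vanishes at only finitely many points, and fix a surface $S$. For general $P$, the zero scheme $Y$ of $\sigma(\partial_P)$ is a curve of degree $c$ with no component in $S\cup C$, and $\len(Y\cap C)=dc+1$.
\end{Lemma}

\begin{proof}
The pairs $(p,P)$ with $\sigma(\partial_P)(p)=0$ form a set of dimension 4, and those with $p\in S\cup C$ a set of dimension at most 3. This gives the first assertion. By \eqref{sigma}, $\partial_P$ is a multiple of $v$ on $Y\setminus C$. As $P\notin C$, the curve $Y$ is smooth at $P$, and $\partial_P$ spans a subbundle $\O_Y(P)\subset T(-1)|_Y$. Since $Y$ has no embedded points, $v|_Y$ is a section of $\O_Y(P)\otimes\O(d)$. Its zero scheme is $Y\cap C$.
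\end{proof}

\section{Foliations singular along a multiple line}\label{sec:existence}

We use coordinates $x_0,x_1,y_0,y_1$, and let $L$ be the line $x_0=x_1=0$.

\begin{Prop}\label{exist}
Let $d\ge3$, and suppose that $0\le\beta\le d-1$ or $4\le\beta\le d+1$. There is an lci foliation of degree $d$ with $c_2(\N)=2d+2+\beta(d-2)$.
\end{Prop}

\begin{proof}
Let $f=x_0y_1^{d-2}+2x_1y_0^{d-2}$. The surface $f=0$ is smooth along $L$.

Suppose first that $1\le\beta\le d-1$. The ideal $(f,x_0^\beta,x_1^\beta)$ defines the Cartier divisor $\beta L$ on this surface, so the kernel $K$ of $\O(1-d)\oplus\O(-\beta)^{\oplus2}\to\O$ is locally free. The bundle $G=K^*(-\beta)$ is globally generated off $L$, with $c_1(G)=d-1$ and $c_2(G)=\beta(d-2)$. For $\beta=0$ take $G=\O\oplus\O(d-1)$. Since $\Omega(2)$ is globally generated, a general map $G^*(-2)\to\Omega$ drops rank in codimension 2. It defines the required foliation.

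Now let $4\le\beta\le d+1$. Put $\Delta=y_0^{d+1-\beta}$ and
$$w=x_0\partial_{y_0}+x_1\partial_{y_1},\qquad u=x_0^{\beta-1}\partial_{x_1}-x_1^{\beta-1}\partial_{y_0}-y_0x_0^{\beta-2}\partial_{y_1},\qquad v=fw+\eps\Delta u,$$
where $\eps\in\C$ will be general. The forms
$$\omega_0=x_0dx_1-x_1dx_0,\qquad\omega_1=x_0dy_1-y_1dx_0-x_1dy_0+y_0dx_1$$
satisfy $\omega_i(w)=0$ and $\omega_i(u)=x_i^\beta$. So $w$ and $u$ are independent off $L$, and there $Z$ is the complete intersection $f=\Delta=0$.

\emph{The foliation is lci along $L$.} Let $p\in L$. We work in the local ring of $\P^3\times\mathbb A^1_\eps$ at $(p,0)$, in the chart $y_0=1$ if $y_0(p)\ne0$, and in the chart $y_1=1$ otherwise. Let $I=(x_0,x_1)$, and consider the module of 1-forms
$$\Theta=I^{\beta-3}dx_0+I^{\beta-3}dx_1+I^{\beta-2}\Omega .$$
In the first chart $w=-x_0(x_0\partial_{x_0}+x_1\partial_{x_1})+(x_1-y_1x_0)\partial_{y_1}$, and the second chart is symmetric. Hence $\Theta(w)=I^{\beta-1}$, while $\Theta(u)\subset I^{2\beta-4}\subset I^\beta$. Put $(i,j)=(0,1)$ in the first case and $(i,j)=(1,0)$ in the second. Then $I=(f,x_i)$, so $I^\beta=(x_i^\beta)+fI^{\beta-1}$, and Nakayama's lemma gives
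\begin{equation}\label{nak}
I^\beta=(x_i^\beta)+\Theta(v).
\end{equation}
Write $x_j^\beta=\lambda x_i^\beta+\theta(v)$ with $\theta\in\Theta$. The form $\omega=\omega_j-\lambda\omega_i-\eps\Delta\theta$ satisfies $\omega(v)=0$.

If $j=1$, then $\omega$ does not vanish at $(p,0)$. If $j=0$, then $\lambda\equiv(-2y_0^{d-2})^\beta$ modulo $(f,\eps)$. The forms $\omega_0,\omega_1$ are independent off $L$, and on $L$ the first vanishes while the second has no zero. So $\omega|_{\eps=0}$ has an isolated zero at $p$. In both cases the Koszul complex of the three coefficients of $\omega$ is exact in degree 1, so $v$ is the cross product of $\omega$ with another 1-form.

This holds in a neighbourhood of $L\times\{0\}$, hence at every point of $L$ for general $\eps$. Thus $Z$ has codimension 2 and is locally defined by the maximal minors of a $2\times3$ matrix. It is therefore Cohen--Macaulay.

\emph{The multiplicity along $L$.} At the generic point of $L$ we have $I^\beta\subset\I_Z$ by \eqref{nak}. In the chart $y_0=1$, modulo $I^\beta$, the components of $v$ are $-x_0^2f$, $-x_0A-y_1x_0^2f$ and
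$$A=(x_1-y_1x_0)f-\eps x_0^{\beta-2}+\eps y_1x_1^{\beta-1}.$$
The ideal $(A,x_0^2f)$ has colength $2\cdot2+(\beta-2)=\beta+2$. Its Hilbert function begins with $1,2,2$, so it contains $I^\beta$, and hence equals $\I_Z$. Therefore
$$e=\beta+2+(d-1)(d+1-\beta)=d^2+1-\beta(d-2),$$
and \eqref{chern} gives the result.
\end{proof}

For $\beta=d+1$ the singular scheme is a multiple line of degree $d+3$. In degree 4 one can do better.

\begin{Ex}\label{quintuple}
In coordinates $z,u,s,t$, let $f=us^2+zt^2+z^2s$ and
$$v=uf\,\partial_z+z^2(ut-z^2)\,\partial_u+\big(tf+z^2s(s+t)+u^4\big)\partial_s-zs(us+z^2)\,\partial_t .$$
We claim that $v$ is lci with $e=5$, so that $c_2(\N)=22$. Expanding, one finds
$$p_{su}+p_{tz}=-u^5,\qquad p_{tu}=uzf-z^4t,\qquad p_{st}=-(t^2+zs)f-t(z^2s^2+u^4),$$
$$(t^2+zs)p_{tu}+uz\,p_{st}=-tz^3f-tzu^5 .$$
Since $p_{zu}\equiv-z^5$ modulo $u$, the scheme $Z$ is supported on the line $L$ given by $z=u=0$.

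At a point of $L$ with $t\ne0$, the 1-forms corresponding to $p_{su}+p_{tz}$, $p_{tu}$ and $p_{st}$ are independent, so these three polynomials generate $\I_Z$. The surface $p_{st}=0$ is smooth there. On it $u$ is a local equation of $L$, the function $f$ is divisible by $u^2$, and so $p_{tu}$ is divisible by $u^5$. Thus $Z$ is the divisor $5L$ on this surface.

At the point $t=0$, $s=1$, the scheme $Z\cap\{t=0\}$ is contained in the scheme
$$z(u+z^2)=u(u+z^2)-z^3-zu^4=0,$$
which has local length $2+3$. So $\O_Z$ is a $\C[t]_{(t)}$-module of rank 5 with five generators. It is free, which proves the claim.
\end{Ex}

\section{The maximal second Chern class}

The purpose of this section is to prove the following statement.

\begin{Theorem}\label{upper}
Let $\sF$ be an lci foliation of degree $d\ge5$ with $e\le d+2$. Then $e=d+2$ and $d\in\{5,7,13\}$.
\end{Theorem}

We keep these hypotheses in the two lemmas below. Thus $(e,c)$ is $(d+1,d^2)$ or $(d+2,d^2-1)$. By Corollary \ref{sub}, a subcurve of $C$ lying on a surface of degree $s$ has degree at most $s+1$.

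\begin{Lemma}\label{finite}
The map $\sigma$ vanishes at only finitely many points, and $\sF$ is not tangent to a pencil of planes.
\end{Lemma}

\begin{proof}
Suppose that $\sigma$ vanishes on an integral curve $B$ of degree $b$. Then $\I_C\subset\I_B^2$, so $C$ contains a curve of degree $3b$ lying on a surface of degree $2b$. Hence $B$ is a line. If $\Pi\supset B$ is a plane, then $2B$ is the largest curve in $C\cap\Pi$. Dividing $\sigma|_\Pi$ by the equation of $B$, we see that $F(-1)|_\Pi$ is globally generated off a finite set. A general section then vanishes on a finite scheme of length $c-d$ which lies on two curves of degree $d-1$ without common component. So $c-d\le(d-1)^2$, which is false.

A pencil of planes tangent to $\sF$ gives a section of $\N(2)$ whose zero scheme is contained in a line. This forces $c-d=c_2(\N(2))\le1$, which is also false.
\end{proof}

\begin{Lemma}\label{line}
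There are a line $L$, an integer $\gamma$ and a surjection $F\to\O_L(d+1-c+\gamma)$ such that either
\begin{itemize}
\item[(a)] $\gamma\le d-1$; or
\item[(b)] $\gamma\le2d-4$, $e=d+2$, and $C$ contains no plane curve of degree $2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Suppose that $g\I_{C'}\subset\I_C$, where $g$ is a form and $C'$ is empty or a curve supported on lines $L_i$, with multiplicities $m_i$. Take $Y$ as in Lemma \ref{polar} for the surface $g=0$, and write $\len(Y\cap L_i)=c-\gamma_i$. The section $\sigma(\partial_P)$ spans a subbundle of $F|_{L_i}$ with quotient $\O_{L_i}(d+1-c+\gamma_i)$. The sheaf $\O_{C'}$ has a filtration whose quotients are line bundles on the lines $L_i$, with $m_i$ of them on $L_i$. Therefore
\begin{equation}\label{count}
dc+1\le c\deg g+\len(Y\cap C')\le c\deg g+\sum m_i(c-\gamma_i).
\end{equation}

Assume that $C$ contains a curve of degree 2 in a plane $g=0$. Then $e=d+2$, and $\I_{C'}=(\I_C:g)$ defines a curve of degree $d$ lying on no surface of degree $d-1$. An integral curve of degree $b\ge2$ lies on a cone of degree at most $b-1$, so $C'$ is supported on lines. Now \eqref{count} gives $\sum m_i\gamma_i\le c-1<d^2$, and (a) holds for some $L_i$.

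Otherwise, let $C'$ be the largest subcurve of $C$ supported on lines, and $\delta=e-\deg C'$. An integral curve $B$ of degree $b\ge2$ lies on a surface of degree $k=\lfloor2b/3\rfloor$, because $h^0(\O_B(k))\le kb+1<\binom{k+3}{3}$. So we may take $\deg g\le2\delta/3$, and \eqref{count} gives
$$\sum m_i\gamma_i+\delta\cdot\frac c3\le(e-d)c-1,\qquad\text{where }\ \sum m_i+\delta=e .$$
Note that $c/3\ge2d-3$. If $e=d+1$, the right hand side is $e(d-1)$, and (a) holds for some $L_i$. If $e=d+2$, it is $2d^2-3<e(2d-3)$, and (b) holds for some $L_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\pi:\widetilde\P\to\P^3$ be the blow-up of the line $L$ of Lemma \ref{line}, and let $\rho:\widetilde\P\to\P^1$ be the pencil of planes through $L$. Write $H$ for the class of $\pi^*\O(1)$ and $\Gamma$ for that of a fibre of $\rho$. The exceptional divisor is $\Sigma=H-\Gamma$, and the canonical class is $-3H-\Gamma$. Consider the rank 2 bundle
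$$\K=\ker\big(\pi^*F\to\O_\Sigma((d+1-c+\gamma)H)\big),\qquad c_1(\K)=dH+\Gamma,\quad c_2(\K)=\gamma H^2+(c-\gamma)H\Gamma .$$
Since $d+1-c+\gamma<0$ and $T(-1)$ is globally generated, $\pi^*\sigma$ factors through $\K$.

On a fibre $\Pi$ we have $c_1^2-4c_2=d^2-4\gamma\ge(d-4)^2>0$, so $\K|_\Pi$ is not semistable. Let $\O_\Pi(d-s)$, with $2s<d$, be its destabilizing subsheaf for general $\Pi$. Then $\rho_*\K((s-d)H)$ is a line bundle $\O_{\P^1}(1-\beta)$. This yields an exact sequence
$$0\to\O((d-s)H+(1-\beta)\Gamma)\to\K\to\I_W(sH+\beta\Gamma)\to0,$$
where $W$ is a curve or empty, and
\begin{equation}\label{W}
\begin{split}
[W]&=\big(\gamma-s(d-s)\big)H^2+\big(c-\gamma-s-\beta(d-2s)\big)H\Gamma,\\
\omega_W&=\O_W\big((2s-d-3)H+(2\beta-2)\Gamma\big).
\end{split}
\end{equation}
The composite $\eta:\pi^*T(-1)\to\O(sH+\beta\Gamma)$ kills $v$, vanishes on $W$, and is nonzero on every fibre. So $s\ge0$. If $s=0$, then $\eta|_\Pi$ is the differential of the equation of $\Pi$, and $\sF$ is tangent to the pencil, against Lemma \ref{finite}. Since $s(d-s)\le\gamma\le2d-4$, we get $s\in\{1,2\}$.

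\medskip
\emph{Case $s=1$.} We have $H^0(\Omega(2)|_\Pi)=H^0(\Omega(2))$, so $\eta$ is a family of nonzero skew $4\times4$ matrices $\eta_t$, $t\in\P^1$. Their kernels form a $\P^1$-bundle $R\subset\P^3\times\P^1$ over the zero scheme of the Pfaffian of $\eta_t$, and $W\subset R$. By \eqref{W}, $\omega_W$ has degree $-d-1$ on every fibre of $R$ contained in $W$.

If the Pfaffian is not identically zero, every curve in $R$ is the preimage of a finite scheme. Its dualizing sheaf has degree $-2$ on the fibres, so $W$ is empty.

If the Pfaffian is zero, $R$ is a ruled surface. Its general fibre does not lie in the corresponding plane $\Pi$, for otherwise $\sF$ would be tangent to the pencil. So the divisor $W\subset R$ has degree at most 1 on the fibres. By adjunction, $\omega_W$ would have degree $-2$ or $-1$ on a fibre contained in $W$. Hence $W$ is empty or a section.

If $W$ is empty, \eqref{W} gives $\gamma=d-1$ and $c-d=\beta(d-2)$. But $c-d$ is congruent to 1 or 2 modulo $d-2\ge3$.

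If $W$ is a section, then $\gamma=d$, so (b) holds and $c=d^2-1$. Let $k=W\cdot H=c-d-\beta(d-2)$. From $\deg\omega_W=-2$ we get $2\beta=(d+1)k$, and so $c-d=k\binom d2$. But $c-d=2\binom d2-1$. Thus $s=1$ is impossible.

\medskip
\emph{Case $s=2$.} Here $\gamma=2d-4$, so (b) holds, and $W$ is supported in fibres. Suppose that $W$ has a component in a fibre $\Pi$. Dividing the section of $\K(2-d)|_\Pi$ by the equation of its divisor of zeros, we get
$$0\to\O_\Pi(d-s')\to\K|_\Pi\to\I_{W'}(s')\to0,\qquad s'\le1,\quad W'\text{ finite}.$$
By (b), $L$ is the largest curve in $C\cap\Pi$. So $T(-1)|_\Pi\to\K|_\Pi$ is surjective off a finite set, and $W'$ lies in the finite zero scheme of a section of $\Omega(1+s')|_\Pi$. It follows that $s'\ge0$ and $\len W'\le1$. Then $\gamma\le d<2d-4$, a contradiction.

Therefore $W$ is empty, and \eqref{W} gives $\beta(d-4)=c-\gamma-2=(d-1)^2$. So $d-4$ divides 9.
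\end{proof}

\begin{proof}[Proof of Main Theorem \ref{m1}]
The first assertions are Theorem \ref{nosurface} and Lemma \ref{lower}. By \eqref{chern}, the upper bounds follow from Corollary \ref{sub} and Theorem \ref{upper}, and from \cite{CJM} for $d=2$. The extremal values for $d\le3$ are attained by \cite{CJM}, and for $d=4$ by Example \ref{quintuple}. For $d\ge5$, Proposition \ref{exist} with $\beta=d+1$ gives $c_2(\N)=d^2+d$.
\end{proof}

\section{Conormal sheaves in degrees 3 and 4}

\begin{Prop}\label{stable}
Let $\sF$ be an lci foliation of degree $3$ or $4$, and $E=\N(3)$. Then $H^1(E(-2))=0$, and $E$ is split or stable.
\end{Prop}

\begin{proof}
The vanishing is Theorem \ref{nosurface}. The rest is a known argument, see the introduction of \cite{ACM}. We have $c_1:=c_1(E)\in\{0,-1\}$. If $E$ is neither split nor stable, there is an exact sequence $0\to\O(r)\to E\to\I_B(c_1-r)\to0$, with $r\ge0$ and $B$ a curve such that $\omega_B=\O_B(c_1-2r-4)$. Then
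$$h^1(E(-2))=h^0(\O_B(c_1-r-2))=h^1(\O_B(-r-2))\ge h^1(\O_{B_{\rm red}}(-r-2))>0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{m3}]
We have $c_2(\N)=n+12$, so $-2\le n\le10$ by Main Theorem \ref{m1}. The degree and genus follow from \eqref{chern}, which also shows that $n$ is even. Stable bundles have $n>0$, and $H^0(\N(1))=0$ leaves only the two listed split bundles. Existence follows from Proposition \ref{exist} with $0\le\beta\le5$, and from Example \ref{quintuple}.
\end{proof}

\section{Moduli spaces of foliations of degree 3}

We now prove Main Theorem \ref{m2}. Let $d=3$, $E=\N(3)$ and $n=c_2(E)$. Then $F=E(2)$, $e=9-n$ and $\chi(\O_C)=3n-7$. By Main Theorem \ref{m1} and Proposition \ref{stable}, $-1\le n\le5$, and $E$ is split if $n\le0$ and an instanton bundle if $n\ge1$. All these $\DD_n$ are nonempty by \cite{CJM}.

The space $\DD_{-1}$ is open in a $\P^{34}$-bundle over $\P H^0(\Omega(2))=\P^5$, and $\DD_0$ is open in the Grassmannian of 2-dimensional subspaces of $H^0(\Omega(3))=\C^{20}$. This gives the first two rows of Table \ref{table}. From now on $n\ge1$.

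Sequence \eqref{conormal} and Serre duality give
\begin{equation}\label{coh}
h^0(\O_C(-k))=h^1(E(k+1))\quad(k\ge1),\qquad h^1(\O_C(k))=h^0(E(1-k))\quad(k\ge0).
\end{equation}
In particular $h^0(\O_B(k))=\chi(\O_B(k))$ for every subscheme $B\subset C$ and $k\ge1$. We will use that instanton bundles of charge $n$ are $n$-regular; see the introduction of \cite{ACM}. Since $T(-1)$ is globally generated, \eqref{sigma} gives, for a line $L$ and $k\ge3$,
\begin{equation}\label{jump}
\Hom(E,\O_L(-k))=\Hom(\omega_C(1),\O_L(2-k))=\Hom(\O_L(k-3),\O_C).
\end{equation}

\begin{Lemma}\label{hilb}
The singular schemes of the foliations in $\DD_n$ form an open subset $\HH_n$ of the Hilbert scheme, and $\DD_n$ is open in a $\P^n$-bundle over $\HH_n$.
\end{Lemma}

\begin{proof}
As $E(-2)$ has no cohomology, the Euler sequence gives $h^i(T\otimes E(-3))=h^{i+1}(E(-3))$. This is $n$ for $i=1$, and 0 otherwise. Tensoring \eqref{conormal} with $T$, we find that $T\otimes\I_C(2)$ has $h^0=n+1$ and no higher cohomology. Now use base change, and the fact that surjectivity of $\Omega\to\I_C(2)$ is an open condition.
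\end{proof}

A \emph{skew pair} is a divisor $X$ of type $(2,0)$ on a smooth quadric. Skew pairs form an irreducible family of dimension 8, in which the double lines have dimension 7. The normal bundle of $X$ is an extension of $\O_X(2)$ by $\O_X$. For a 1-dimensional sheaf $\G$, we write $p_*\G$ for its direct image under a linear projection $(x_0:x_1)$ to $\P^1$ from a line missing its support. We say that $\G$ has \emph{type} $(a_1,\dots,a_m)$ if $p_*\G=\bigoplus\O_{\P^1}(a_i)$.

\begin{Lemma}\label{curves}
\begin{itemize}
\item[(i)] A curve $B$ with $\O_B$ of type $(0,\dots,0)$ is a limit of disjoint unions of lines. If $\deg B=2$, it is a skew pair.
\item[(ii)] A sheaf of type $(0,0)$ killed by no nonzero linear form is $\O_X$ for a skew pair $X$.
\item[(iii)] If $D$ is a curve with $H^1(\O_D(-k))\ne0$, then $D$ contains a curve $B$ with $\O_B\subset\omega_B(k)$. In particular $2\chi(\O_B)\le k\deg B$.
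\end{itemize}
\end{Lemma}

\begin{proof}
(i) With $A=H^0(\O_B)$ we have $B=\P^1\times\operatorname{Spec}A$, embedded by $y=\Phi x$ for a $2\times2$ matrix $\Phi$ over $A$. Since this is an embedding, the derivative of $\Phi$ along every nonzero tangent vector of $\operatorname{Spec}A$ is invertible. So these tangent spaces have dimension at most 1, and $A$ is smoothable. Lifting $\Phi$ to a smoothing gives the first claim. The second is immediate from this description.

(ii) The coordinates $y_0,y_1$ act by commuting matrices of linear forms in $x$. Their trace-free parts are proportional over $\C(x)$ but not over $\C$. So they are $l_0N$ and $l_1N$, with $N$ constant and $l_0,l_1$ independent linear forms. The sheaf is then free of rank 1 over the quotient $\O_{\P^1}[N]$ of $\O$, and (i) applies.

(iii) Define $B$ by the annihilator of a nonzero section of $\omega_D(k)$.
\end{proof}

If $n\ge4$, then $H^1(\O_C)=0$. Otherwise (iii) gives a curve $B\subsetneq C$ with $\chi(\O_B)\le0$. It is a plane cubic or a quartic on a quadric, against Corollary \ref{sub}. So $h^0(E(1))=0$ for $n=4,5$.

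\subsection{Charge at most 3}

For $n\le3$ the moduli space of instanton bundles is irreducible of dimension $8n-3$ \cite{H,ES}. The foliations with given $E$ form an open subset of $\P H^0(\Omega\otimes E(3))$. By the Euler sequence this projective space has dimension $39-11n+\delta(E)$, where
$$\delta(E)=h^1(\Omega\otimes E(3))=\dim\coker\big(H^0(E(2))^{\oplus4}\to H^0(E(3))\big).$$
For $n\le2$ we have $\delta=0$ by regularity, so $\DD_n$ is irreducible of dimension $36-3n$.

Let $n=3$. Two independent sections of $E(1)$ would give a subsheaf $\O(1)^{\oplus2}\subset E(2)$ containing the whole 8-dimensional space $H^0(E(2))$. Then $\sigma$ would drop rank on a quadric. So $h^0(E(1))\le1$.

Tensoring \eqref{conormal} with $T(-4)$ and using Serre duality gives $\delta(E)=h^0(T(-2)|_C)$. The bundle $T(-2)$ is the kernel of the Koszul map $\bigwedge^2\C^4\otimes\O\to\bigwedge^3\C^4\otimes\O(1)$. Hence, for a curve $B$ with $h^0(\O_B)=1$, the number $h^0(T(-2)|_B)$ is 1 if $B$ is a line and 0 otherwise.

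\emph{Suppose $h^0(E(1))=0$.} Then $h^0(\O_C)=2$ and $h^1(\O_C)=0$. A nonzero non-unit $\xi\in H^0(\O_C)$ gives an exact sequence
$$0\to\O_B\xrightarrow{\xi}\O_C\to\O_{B'}\to0,\qquad h^0(\O_B)=h^0(\O_{B'})=1.$$
Either $\xi^2=0$ and $B\subset B'$, or $C=B\sqcup B'$. So $\delta\le1$, with equality if and only if $\O_L\subset\O_C$ for a line $L$, which is then unique. By \eqref{jump}, this means that $E$ has exactly one jumping line of order 3.

The bundles with exactly one such line form an irreducible variety of dimension 20 \cite[1.4]{GS}. All of them have $\delta\ge1$, since $E(3)$ is globally generated and $E(2)$ is not. So the loci $\delta=0$ and $\delta=1$ in this part of $\DD_3$ are irreducible, of dimensions $21+6$ and $20+7$, if they are nonempty.

The first contains a foliation singular along two disjoint twisted cubics \cite[Section 6.2]{CJM}. For the second, take the foliation of Proposition \ref{exist} with $d=3$, $\beta=4$, and filter $\O_C$ by the saturated powers of $\I_L$. The quotients are $\O_L$, $\O_L(-1)^{\oplus2}$, the cokernel of a map $\O_L(-4)\to\O_L(-2)^{\oplus3}$, and a line bundle. The map is given by the coefficients $-y_1^2-\eps y_0^2$, $-y_0y_1$, $2y_0^2$ of the part of $p_{y_0y_1}$ quadratic in $x$. These are independent, so its cokernel is $\O_L(-1)^{\oplus2}$. As $\chi(\O_C)=2$, the last piece is $\O_L$. Thus $h^1(\O_C)=0$ and $\O_L\subset\O_C$, as required.

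\emph{Suppose $h^0(E(1))=1$.} Then $h^1(\O_C)=1$, and Lemma \ref{curves}(iii) gives $B\subset C$ with $h^0(\O_B)=h^1(\O_B)=1$. The sheaf $\G=\I_B/\I_C$ has $h^0(\G)=2$ and $h^0(\G(-1))=0$. Take a line $\ell$ disjoint from $C$, and tensor $0\to\O(-1)^{\oplus2}\to T(-2)\to\I_\ell\to0$ with $\G$. We get $\delta=h^0(T(-2)\otimes\G)\le2$.

A nonzero section of $E(1)$ vanishes on a curve of type $(0,0,0,0)$, because $E(-2)$ has no cohomology. By Lemma \ref{curves}(i) and the Serre correspondence, the 't Hooft bundles of charge 3 form an irreducible family of dimension at most $16+3$. By \cite[Section 6.2]{CJM}, $\HH_3$ meets the 24-dimensional family of disjoint unions of a complete intersection of two quadrics and two lines. This gives a 27-dimensional family of foliations with $E$ 't Hooft. Hence the general 't Hooft bundle has $\delta=2$, and by semicontinuity so do all those that occur. The 't Hooft locus in $\DD_3$ is therefore irreducible of dimension 27.

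\subsection{Charge 5}

Here $e=4$, and $\O_C$ has type $(a_1,\dots,a_4)$ with $\sum a_i=4$. One $a_i$ is 0, since the trace splits off the constants. By \eqref{coh} and regularity, $a_i\le2$. Also $a_i\ge0$: otherwise Lemma \ref{curves}(iii) gives a plane conic or a cubic on a quadric inside $C$, against Corollary \ref{sub}.

In type $(0,1,1,2)$, any product of three sections of the positive part is zero. Then $\I_L^3\subset\I_C$ for a line $L$, against Theorem \ref{nosurface}. So the type is $(0,0,2,2)$. The part of type $(2,2)$ is an ideal $\G$ with $\G^2=0$, and $\O_C/\G=\O_X$ for a skew pair $X$. As $C$ lies on no cubic, no linear form kills $\G$. So $\G=\O_X(2)$ by Lemma \ref{curves}(ii).

Thus $\I_C$ is the kernel of a surjection $\I_X\to\O_X(2)$. We have $\dim\Hom(\I_X,\O_X(2))=16$ for every $X$, and $\dim\operatorname{Aut}\O_X=2$. So $\HH_5$ is irreducible of dimension $8+14$, and $\DD_5$ is irreducible of dimension 27.

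\subsection{Charge 4}

Here $e=\chi(\O_C)=5$ and $H^0(\O_C(-2))=H^1(\O_C)=0$. So $\O_C$ has type $(1^t,0^{5-2t},(-1)^t)$, with exponents denoting repetition, where $t=h^1(E(2))\le2$. Let $\HH^t\subset\HH_4$ be the corresponding stratum.

\begin{Lemma}\label{dims}
Every component of $\HH_4$ has dimension at least $20$. Every component of $\HH^1$ has dimension at least $21$.
\end{Lemma}

\begin{proof}
A versal deformation of $E$ has dimension at least 29 everywhere. Over it, the cohomology of $\Omega\otimes E(3)$ is computed by a two-term complex of vector bundles with Euler characteristic $-4$. So $\DD_4$ has dimension at least 24 everywhere.

If $t=1$, we will see below that $\O_L(1)\subset\O_C$ for a unique line $L$. By \eqref{jump}, $E|_L=\O_L(4)\oplus\O_L(-4)$. This splitting imposes at most $h^1(\O_L(-8))=7$ conditions on the pair $(E,L)$, leaving at least 26 parameters. For such pairs $H^1(E(2))$ surjects onto $H^1(E(2)|_L)\ne0$, so $h^0(E(2))=5$ near the given pair. The foliations are then the projective solutions of a $20\times20$ linear system $H^0(E(2))^{\oplus4}\to H^0(E(3))$, and they depend on at least 25 parameters. Now apply Lemma \ref{hilb}.
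\end{proof}

By Lemma \ref{curves}(i), $\HH^0$ is irreducible of dimension 20; it is nonempty by \cite[Lemma 2]{ACM}. For $t\ge1$, let $\G\subset\O_C$ be the ideal generated by $H^0(\O_C(-1))$, and put $\O_D=\O_C/\G$. Then $\G^2=0$ and $h^0(\G)\le4$.

\begin{Lemma}\label{t2}
The stratum $\HH^2$ is covered by an irreducible family of dimension $22$ and a family of dimension at most $19$.
\end{Lemma}

\begin{proof}
The part of $p_*\O_C$ of type $(1,1)$ already has four sections, so it equals $p_*\G$. Hence $D$ is a curve of degree 3 and genus 0, and lies on a quadric. As in the case of charge 5, $\G=\O_X(1)$ for a skew pair $X\subset D$. So $C$ is given by a surjection $\I_D\to\O_X(1)$. Moreover $\I_X/\I_D=\O_M(-2)$ for a line $M$.

If $M\not\subset X$, then $M$ meets $X$ in length 2, and $D=X\cup M$ has type $(2,1)$ on a smooth quadric. These pairs $(X,M)$ form an irreducible family of dimension 10. The normal bundle of $D$ restricts on $X$ to an extension of $\O_X(2)$ by $\O_X(1)$, so $\dim\Hom(\I_D,\O_X(1))=14$. We obtain an irreducible family of dimension $10+12$.

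If $M\subset X$, then $\I_X|_M$ surjects onto $\O_M(-2)$. This forces $X$ to be a double line and $\I_D=\I_M^2$. Let $S\supset X$ be a smooth quadric, and consider
$$0\to\I_M(-2)\to\I_M^2\to\O_S(-2M)\to0 .$$
A map $\I_M^2\to\O_X(1)$ kills $\I_S\I_M^2$, so its restriction to $\I_M(-2)$ factors through $\O_M(-3)^{\oplus2}$. Hence $\dim\Hom(\I_D,\O_X(1))\le10+4$, and the family has dimension at most $7+12$.
\end{proof}

\begin{Lemma}\label{t1}
If $t=1$, then $\G=\O_L(1)$ for a line $L$. The stratum $\HH^1$ is covered by an irreducible family of dimension $21$ and families of dimension at most $20$.
\end{Lemma}

\begin{proof}
We have $\G=\O_B(1)$ with $h^0(\O_B)=1$ and $B\subset D$. So $B$ is a line or a plane conic. In the second case $h^0(\O_D(2))=8$, and $C$ would lie on a cubic. Thus $B$ is a line $L$, the sheaf $\O_D$ has type $(0,0,0,-1)$, and $C$ is given by a surjection $\varphi:\I_D\to\O_L(1)$.

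Lemma \ref{curves}(iii) gives $Q\subset D$ with $\deg Q-1\le\chi(\O_Q)\le\frac12\deg Q$. So $Q$ is a plane conic, with ideal $(h,q)$, where $h$ is linear. The sheaf $\I_Q/\I_D$ has type $(0,0)$, and $D$ lies on no quadric by Corollary \ref{sub}. So $\I_Q/\I_D=\O_X$ for a skew pair $X$. We have $L\subset X$, for otherwise the product of $h$ with a quadric through $X\cup L$ would vanish on $C$.

\emph{Suppose that no line of $X$ lies in the plane $h=0$.} Then $D=Q\cup X$, and the union is disjoint since $\chi(\O_D)=3$. We have $\dim\Hom(\I_X,\O_L(1))=6$, and the pairs $(X,L)$ form an irreducible family. We obtain an irreducible family of dimension $8+8+5$.

\emph{Suppose that $X$ contains a line $L_1$ with ideal $(h,x)$.} The surjection $\I_Q\to\O_{L_1}$ sends $h,q$ to coprime forms $a,b$ of degrees $1,2$ with $qa=0$ on $L_1$. So we may write $q=xm$ with $m$ linear. The kernel is the ideal
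$$\I_{D'}=(h^2,hx,xq,f),\qquad f=aq-bh,$$
of a curve $D'\subset D$. Let $j\le2$ be the degree of $\gcd(b,m|_{L_1})$. The data $L_1,h,m,(a:b)$ depend on $4+1+2+4-j=11-j$ parameters. A map $\psi:\I_{D'}\to\O_{L_1}(k)$, where $k\in\{0,1\}$, kills $xf$ and $hf$. Hence there is a form $\mu$ of degree $k+1$ such that
\begin{equation}\label{psi}
\psi(hx)=a\mu,\qquad\psi(xq)=b\mu,\qquad b\,\psi(h^2)=a^2m\mu .
\end{equation}
This leaves $k+j$ parameters for $\mu$ and $k+4$ for $\psi(f)$.

If $X=L_1\sqcup L_2$, then $D=D'\sqcup L_2$, again because $\chi(\O_D)=3$. For either choice of $L$ we get $\dim\Hom(\I_D,\O_L(1))\le6+j$. So $C$ depends on at most $(15-j)+(5+j)=20$ parameters.

If $X$ is a double line, then $L=L_1$ and $\I_D=\ker\psi$ for some $\psi$ with $k=0$. Since $h$ does not kill $\O_X$, \eqref{psi} shows that $m\mu\ne0$ on $L$. So $j=1$, and $D$ depends on at most $10+4$ parameters. After scaling, $b=m\mu$ and $f=m(ax-\mu h)$.

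The values $a^2$, $a\mu$, $m\mu^2$ of $\psi$ on $h^2$, $hx$, $xq$ generate all cubic forms on $L$. So $\I_D$ contains a cubic $f'\equiv f$ modulo $\I_L^2$. At the generic point of $L$ we have $\I_D=(f',h^3)$, so $\varphi$ is determined by the two quartics $\varphi(f')$ and $\varphi(h^3)$. Finally,
$$a^3\cdot x^2q-m\mu^3\cdot h^3\in f\I_L^2\subset\I_L\I_D ,$$
so $a^3$ divides $\varphi(h^3)$. Thus $\dim\Hom(\I_D,\O_L(1))\le5+2$, and $C$ depends on at most $14+6$ parameters.
\end{proof}

It remains to show that both strata occur. As in \cite{ACM}, it is enough to find the curve $C\subset Z$: if $e=\chi(\O_C)=5$, then $Z=C$ by \eqref{chern}. Let $L$ be the line $x_0=x_1=0$, and $L'$ the line $y_0=y_1=0$.

\begin{Ex}\label{ex1}
Put $h=x_0-y_0$, $q=x_1^2+y_1^2$, $f=x_0y_0^2+x_1y_1^2$, $g=x_0^2y_1+x_1^2y_0$, and
$$v=hx_1^2\,\partial_{x_0}+(x_1q-hx_0y_0)\,\partial_{x_1}-hx_0y_1\,\partial_{y_0}+(x_1^2y_0+x_0y_1^2)\,\partial_{y_1}.$$
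Then $p_{x_0y_0}=-hg$. On the plane $h=0$ we have $v=q(x_1\partial_{x_1}+x_0\partial_{y_1})$. This vanishes only on the conic $Q$ given by $h=q=0$ and at the points of $L$ and $L'$. As $g$ vanishes on no component of $Q$, the scheme $Z$ is generically reduced along $Q$.

Off this plane and $L$, the surface $g=0$ consists of the points $(1,\xi,\mu,-\mu\xi^2)$ with $\mu\ne1$. There
$$p_{x_0y_1}=\mu\cdot\xi^2(1+\xi^2),\qquad p_{x_0x_1}=\mu\cdot\big(\xi^3-1+\mu(\xi^5+1)\big).$$
The second factors vanish together only if $\mu=1$, so here $Z$ is the reduced line $L'$.

Finally, all minors lie in $(f)+\I_L^2$. We have $p_{x_1y_0}\equiv-y_0f$ modulo $\I_L^2$ and $p_{x_0y_0}\equiv y_0g$ modulo $\I_L^3$, and $f$ does not divide $g$. So $C$ is the disjoint union of $Q$, $L'$ and the double line of genus $-2$ with ideal $(f)+\I_L^2$. Thus $\chi(\O_C)=5$ and $t=1$.
\end{Ex}

\begin{Ex}\label{ex2}
Fix a point $o\in\P^1\times\P^1$. Take $A_{x_0},A_{x_1}$ of bidegree $(2,1)$ and $A_{y_0},A_{y_1}$ of bidegree $(1,2)$ in $(x,y)$, general among the forms vanishing at $o$. Off $L\cup L'$, the field $v$ is the pullback of a section of the rank 3 bundle
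$$\mathcal A=\coker\big(\O(1,1)\to\O(2,1)^{\oplus2}\oplus\O(1,2)^{\oplus2}\big)$$
on $\P^1\times\P^1$. These sections generate $\mathcal A\otimes\I_o$, so a general one has the reduced point $o$ as its zero scheme. Hence, off $L\cup L'$, the scheme $Z$ is a reduced line $M$.

The minor $p_{y_0y_1}$ is a general form of bidegree $(1,3)$ vanishing at $o$. The other minors lie in $\I_L^2$, and those of bidegree $(2,2)$ are nonzero. So along $L$ the curve $C$ is the double line with ideal $(p_{y_0y_1})+\I_L^2$. It has genus $-3$ and meets $M$ in length 2. The same holds along $L'$. Thus $\chi(\O_C)=4+4+1-4=5$, and $C$ belongs to the 22-dimensional family of Lemma \ref{t2}.
\end{Ex}

We have found irreducible subsets of $\HH_4$ of dimensions 20, 21 and 22, on which $t=0$, 1 and 2 respectively. By Lemmas \ref{dims}, \ref{t2} and \ref{t1}, their union is dense. Since $t$ is upper semicontinuous, none lies in the closure of another. By Lemma \ref{hilb}, $\DD_4$ has exactly three components, of dimensions 24, 25 and 26. This finishes the proof of Main Theorem \ref{m2}.

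\end{document}
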